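# Photoproduction of neutral pion pairs in a Coulomb field: the complete two-loop amplitude with virtual photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amplitude of $\gamma^*\gamma^*\to\pi^0\pi^0$ is calculated completely at $O(p^6)$ in two-flavour chiral perturbation theory, for arbitrary virtualities of both photons. The non-factorizable two-loop graphs are reduced to one convergent parametric integral. No $O(p^6)$ coupling appears beyond the three known from real photons. The five coefficients that govern the leading dependence on the virtualities are obtained in closed form. They yield the slopes of the generalized polarizabilities of the $\pi^0$, and two relations free of $O(p^6)$ couplings. The known two-loop dipole polarizabilities are reproduced exactly.

## 1. Introduction

The reaction $\gamma A\to\pi^0\pi^0A$ at small momentum transfer probes the process $\gamma\gamma^*\to\pi^0\pi^0$, with the virtual photon supplied by the nuclear Coulomb field. The same process is measured in single-tag $e^+e^-$ collisions [1]. It has no tree amplitude below $O(p^6)$ in chiral perturbation theory, and the leading one-loop term [2] receives large corrections.

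For real photons the two-loop amplitude was found by Bellucci, Gasser and Sainio [3] and recalculated by Gasser, Ivanov and Sainio [4], who also gave the polarizabilities in closed form. For virtual photons the one-loop amplitude and the generalized polarizabilities are known [5, 6], and there are dispersive representations with phenomenological input [7].

The closest work is that of Bel'kov, Dillig and Lanyov [8]. They treated one virtual photon at $O(p^6)$, keeping the tree, one-loop and factorizable two-loop graphs. They dropped the box and acnode graphs because these are small for real photons. To our knowledge, no complete $O(p^6)$ result has been given for nonzero virtuality.

In this paper we include all graphs and allow both photons to be virtual. We use field coordinates in which the four-pion vertices that join a $\pi^0$ to charged pions contain no photons. The non-factorizable graphs then combine into one gauge-invariant sunset graph in an external field, which we evaluate with the standard worldline representation [9]. The main results are the amplitude (19), its low-energy coefficients (25) and the relations (27).

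## 2. Coulomb photoproduction

Write the amplitude of $\gamma^*(q_1)\gamma^*(q_2)\to\pi^0(p_1)\pi^0(p_2)$ as $e^2\epsilon_1^\mu\epsilon_2^\nu V_{\mu\nu}$. We set $M_\pi=1$ and define
$$Q=q_1+q_2,\quad \Delta=p_1-p_2,\quad s=Q^2,\quad \delta=\Delta^2=4-s,$$
$$k=q_1\cdot q_2,\quad \Sigma=q_1^2+q_2^2,\quad \nu=t-u=2q_2\cdot\Delta .$$
In a product of two vectors the first carries the index $\mu$ and the second the index $\nu$. The tensor
$$\Theta(y,y')=(q_1\!\cdot y)(q_2\!\cdot y')\,g_{\mu\nu}+k\,yy'-(q_1\!\cdot y)\,q_2y'-(q_2\!\cdot y')\,yq_1$$
is transverse to both photons, and
$$V=AT_1+BT_2+CT_3+DT_4+\tilde DT_5, \tag{1}$$
$$T_1=kg_{\mu\nu}-q_2q_1,\quad T_2=4\Theta(\Delta,\Delta),\quad T_3=\Theta(q_1,q_2),\quad T_4=2\Theta(\Delta,q_2),\quad T_5=2\Theta(q_1,\Delta).$$

The coefficients of $q_2q_1$, $\Delta\Delta$, $q_1q_2$, $\Delta q_2$ and $q_1\Delta$ in $V$ are $-A$, $4kB$, $kC$, $2kD$ and $2k\tilde D$. The term proportional to $g_{\mu\nu}$ is therefore never needed, and $\doteq$ will denote equality up to that term.

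We also use $T_6(y)=(q_1^2y-(q_1\!\cdot y)q_1)(q_2^2y-(q_2\!\cdot y)q_2)$. The tensor $kT_6(\Delta)$ is a combination of $T_2,\dots,T_5$. For two virtual photons the basis (1) thus has the usual kinematic poles at $k=0$, which cancel in $V$ [10].

Consider now a real photon of energy $\omega$ and transverse polarization $\epsilon$, incident on a nucleus at rest, so that $q_2^0=0$. Let $E_-=p_1^0-p_2^0$, and let $F_A$ be the absorptive nuclear form factor of [8]. Then
$$T_{\rm C}=\frac{2M_AZe^3F_A}{|{\bf q}_2|^2}\Big\{-(\epsilon\cdot q_2)(\omega A-2\nu E_-B)+2(\epsilon\cdot\Delta)\big[(2kE_--\nu\omega)B-\omega q_2^2D\big]\Big\}. \tag{2}$$

## 3. Chiral lagrangians

We work in the isospin limit with the lagrangians of Gasser and Leutwyler [11]. Their $O(4)$ unit vector is written in Hopf coordinates,
$$U^0+iU^3=\sqrt{1-2O/F^2}\;e^{i\pi/F},\qquad U^1+iU^2=\sqrt2\,\phi/F,\qquad O=\phi^*\phi .$$
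Here $\pi$ is the neutral field and $\phi$ the charged one. The Euclidean $O(p^2)$ lagrangian consists of scalar electrodynamics for $\phi$, the free term for $\pi$, and
$$\mathcal L_{\rm int}=-\frac{O}{F^2}\Big[(\partial\pi)^2+\frac{M^2}2\pi^2\Big]+\frac{(\partial O)^2+M^2O^2}{2F^2}-\frac{M^2\pi^4}{24F^2}+\frac{M^2O\pi^4}{24F^4}-\frac{M^2O^2\pi^2}{4F^4}+\dots \tag{3}$$
The omitted terms do not contribute at two loops. The charged field enters (3) only through the gauge-invariant operator $O$.

At $O(p^4)$ the $l_1$, $l_2$ and $l_3$ terms give the Minkowski vertices
$$\frac{2}{F^4}\Big[l_1(\partial\pi)^2\theta^\alpha_{\ \alpha}+l_2\,\partial^\alpha\pi\,\partial^\beta\pi\,\theta_{\alpha\beta}+l_3M^4O\pi^2\Big],\qquad \theta_{\alpha\beta}=D_\alpha\phi^*D_\beta\phi+D_\beta\phi^*D_\alpha\phi . \tag{4}$$
The $l_5$ and $l_6$ terms do not contain $\pi$. After a partial integration they give a shift of the photon field and the Euclidean vertex $(2l_5-l_6)e^2F_{\alpha\beta}^2O/F^2$. The constant $l_4$ enters through $F_\pi$, and the anomaly first contributes at $O(p^8)$ [3].

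Put $d=4-2\varepsilon$ and $N=16\pi^2$, and let $G_0$ be the tadpole integral. The bare couplings are
$$l_i=\tfrac12\gamma_i\,(G_0+\bar l_i/N)+O(\varepsilon),\qquad \gamma_{1,2,3,5,6}=\tfrac13,\ \tfrac23,\ -\tfrac12,\ -\tfrac16,\ -\tfrac13 .$$
We write $\bar l_\Delta=\bar l_6-\bar l_5$.

An $O(p^6)$ contact term contains two field strengths and either $M^2\pi^2$ or two derivatives. For $M=0$ the shift of $\pi$ is a symmetry, so one derivative must act on each pion field. This leaves three operators, all of which are already visible with real photons. In the normalization of [3, 4] they give
$$N^2F^4V_{\rm tree}=(a_1^r+a_2^rs)T_1+b^rT_b,\qquad T_b=T_2-2\Sigma T_1-4T_3 . \tag{5}$$
Here we used $8[\Theta(p_1,p_2)+\Theta(p_2,p_1)]=2sT_1-T_b$. The renormalized couplings are defined in the subtraction scheme of [12], as in [4].

## 4. Amplitudes of $\gamma^*\gamma^*\to\pi^0\pi^0$

### The charged loop

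Consider two charged propagators joining points with Euclidean separation $z=iy$. Let their proper times be $\tau_\pm$, and put $\tau=\tau_++\tau_-$. The external field multiplies the free heat kernels by an averaged Wilson loop.

Each path is a straight line plus a Gaussian fluctuation with covariance $2\tau_\pm G$, where $G=\min(v_1,v_2)-v_1v_2$. The term bilinear in the two photons is $e^2W$. With Minkowski scalar products,
$$W(y;\tau_+,\tau_-)\doteq\sum(2\kappa-1)\int_0^1 d^2v\;R_1R_2\,e^{E}, \tag{6}$$
$$R_1=y+\tau_1\Big[(1-2v_1)q_1+2\kappa\frac{\partial G}{\partial v_1}q_2\Big],\qquad R_2=y+\tau_2\Big[(1-2v_2)q_2+2\kappa\frac{\partial G}{\partial v_2}q_1\Big],$$
$$E=\sum_{i=1,2}\big[(v_i-\tfrac12)\,y\cdot q_i+\tau_iv_i(1-v_i)q_i^2\big]+2\kappa\tau_1kG .$$
The sum runs over the four ways of attaching the photons. Photon $i$ sits on the line with proper time $\tau_i\in\{\tau_+,\tau_-\}$. We set $\kappa=1$ if both are on the same line and $\kappa=0$ otherwise.

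Since the loop is closed, $W$ is transverse at fixed $y$ and $\tau_\pm$. It is even in $y$ and symmetric in $\tau_\pm$. We shall need three further properties:
$$\begin{aligned}
W&=\tfrac13(\tau_+^2+\tau_-^2)T_1+\tfrac16\tau\,\Theta(y,y)+O(\tau^3)\qquad\text{for } y=O(\sqrt\tau),\\
W(0;\tau_+,\tau_-)&=W(0;\tau_+,0)+O(\tau_-^2),\\
\partial_y^2W(y;\tau,0)\big|_{y=0}&=(\partial_\tau-s/4)\,W(0;\tau,0).
\end{aligned} \tag{7}$$
The first two follow by expanding (6). The third is the heat equation for one kernel closed by a straight Wilson line. Indeed, at $z=0$ one has $\partial_z^2+\frac14\partial_X^2=\frac12(D^2+D'^2)$, where $X$ is the midpoint and $D$, $D'$ act on the two ends.

Let $g$ and $H$ be the two-photon terms of $\langle O\rangle$ and of $4p_1^\alpha p_2^\beta\langle\phi^*\overleftrightarrow D_{(\alpha}\overleftrightarrow D_{\beta)}\phi\rangle$ at one loop. They are the integrals, with measure $d\tau\,(4\pi\tau)^{-d/2}$, of
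$$\hat g=e^{-\tau}W(0;\tau,0),\qquad \hat H=-16e^{-\tau}(p_1\!\cdot\partial_y)(p_2\!\cdot\partial_y)W(y;\tau,0)\big|_{y=0}+4(s-2)\frac{\hat g}\tau . \tag{8}$$
By (7), $g$ is finite and $\hat H=\tau H_1+O(\tau^2)$, with $H_1=\frac13T_b+\frac23(s-4)T_1$. The $O(p^4)$ amplitude is $(s-1)g/F^2$.

### One-loop and factorizable graphs

The scalar bubble is
$$J(s)=(\varepsilon-1)G_0+\frac{j(s)}N,\qquad j(s)=-\int_0^1dx\,\ln[1-sx(1-x)] .$$

Contract one pair of fields in (3), and use $|D\phi|^2=(\frac12\partial^2-M^2)O+\mathcal E$, where $\mathcal E=\mathrm{Re}\,\phi^*(M^2-D^2)\phi$. The charged action is corrected by
$$F^2\delta\mathcal L=-\tfrac12(\partial^2\langle O\rangle)O-\tfrac12\langle\mathcal J\rangle\cdot\mathcal J+\langle O\rangle\mathcal E+\tfrac12M^2G_0O, \tag{9}$$
where $\mathcal J$ is the current of $\phi$. The last term, together with $l_3$, shifts the mass to its physical value. The current term and the $l_6$ shift multiply each photon field by the one-loop form factor [11],
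$$F_V(q^2)=1+\frac{(q^2-4)j(q^2)+q^2(\bar l_6-\frac13)}{6NF^2}.$$
Finally, $\langle O(x)\mathcal E(x')\rangle_c=\delta(x-x')\langle O\rangle$. The two-photon term of $\langle O\rangle$ at two loops is therefore
$$g\,F_V(q_1^2)F_V(q_2^2)+\frac1{F^2}\Big[\big(\tfrac s2J-2G_0\big)g+4(2l_5-l_6)J\,T_1\Big].$$

In the amplitude this is multiplied by $(s-2+M^2)Z_\pi/F^2$, where $Z_\pi=1+2G_0/F^2$ and $M^2=1-(\frac12G_0+2l_3)/F^2$. The other factorizable contributions to $F^4V$ are:

- rescattering of neutral pions, $[\frac12(s-1)J+G_0]\,g$;
- the six-pion vertices, $\frac32G_0\,g$;
- the vertices (4), $[2l_1(s-2)^2+\frac12l_2s^2+4l_3]\,g+\frac12l_2H$.

Their sum is
$$\begin{aligned}
V_{\rm fact}={}&\frac{s-1}{F^2}\,g\,F_V(q_1^2)F_V(q_2^2)+\frac1{F^4}\Big\{\Big[\tfrac12(s^2-1)J+2G_0+2l_1(s-2)^2+\tfrac12l_2s^2+2l_3\Big]g\\
&+\tfrac12l_2H+4(2l_5-l_6)(s-1)J\,T_1\Big\}.
\end{aligned} \tag{10}$$
The terms proportional to $G_0$ in the braces add up to $G_0[\frac23(5-2s)g+\frac16H]$. This nonlocal divergence has to be cancelled by the remaining graph.

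### The non-factorizable graph

The only graph left is the sunset with the first vertex of (3) at both ends. It contains the box and acnode graphs. Let $\tau_0$ be the proper time of its neutral line, and introduce
$$\tau_+=x\tau,\qquad \xi=x(1-x),\qquad \bar\lambda=1-\lambda,\qquad \tau_0=\tau\xi\bar\lambda/\lambda,\qquad w=\tau\xi\bar\lambda ,$$
with $0<x,\lambda<1$.

The three free kernels combine into a Gaussian weight with $\langle y^\alpha y^\beta\rangle=2wg^{\alpha\beta}$. Letting the vertex derivatives act on the neutral kernel, we obtain
$$F^4V_{\rm sun}=(4\pi)^{-d}\int d\tau\,dx\,d\lambda\;\tau^{-2+2\varepsilon}\xi^{-1+\varepsilon}\lambda^{-\varepsilon}\,I, \tag{11}$$
$$I=e^{-\tau-\tau_0}\Big\langle\Big[\Big(1-\frac{p_1\!\cdot y}{\tau_0}\Big)\Big(1+\frac{p_2\!\cdot y}{\tau_0}\Big)+\frac{s-2}{\tau_0}\Big]e^{y\cdot\Delta/2}\,W\Big\rangle .$$
The Gaussian average can be written as
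$$I=e^{-\tau-\tau_0+w\delta/4}\Big[\big(1-\tfrac12\lambda\delta-\lambda\,\Delta\!\cdot\partial_y\big)^2-\lambda^2(Q\cdot\partial_y)^2+\frac{(s-2)\lambda}{\tau\xi}\Big]e^{w\partial_y^2}W\Big|_{y=w\Delta}. \tag{12}$$
Inserting (6) gives the explicit form
$$I\doteq\sum(2\kappa-1)\!\int\! d^2v\;e^{-\tau\mathcal F}\Big\{\tau^2n_1n_2\,r_1r_2+\tau\lambda\Big[\frac{s-2}\xi r_1r_2+2r_1Y+2Yr_2\Big]-4\lambda^2(p_1p_2+p_2p_1)\Big\}, \tag{13}$$
where
$$P=v_1q_1+v_2q_2-p_2,\qquad r_i=\frac{R_i}\tau\Big|_{y=2wP},\qquad n_1=1-2\lambda p_1\!\cdot P,\qquad n_2=1+2\lambda p_2\!\cdot P,$$
$$Y=n_1p_2-n_2p_1,\qquad \mathcal F=1+\frac{\xi\bar\lambda}\lambda-\xi\bar\lambda P^2-\frac E\tau\Big|_{y=0}.$$

The integrand $I$ does not depend on $\varepsilon$ and is symmetric under $x\to1-x$. It therefore has a Laurent expansion in $\xi$,
$$I=I_{-1}/\xi+I_0+[I]_+,\qquad [I]_+=O(\xi).$$
From (12), with the last two relations of (7),
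$$I_{-1}=(s-2)\lambda\frac{\hat g}\tau,\qquad
I_0=\Big[\delta(1-\lambda^2)-1+\frac{\delta^2}4\lambda(3\lambda-2)\Big]\hat g+\frac{\lambda^2}4\hat H-(s-2)\lambda^2\Big(\frac{d\hat g}{d\tau}+\frac{\hat g}\tau\Big). \tag{14}$$

The first relation of (7) gives the behaviour at small $\tau$,
$$I=\tau\Big[(s-2)\Big(\frac\lambda{3\xi}-\frac{2\lambda^2}3\Big)T_1+\frac{\lambda^2}{12}(T_b-2sT_1)\Big]+O(\tau^2). \tag{15}$$
This term lies entirely in $I_{-1}/\xi+I_0$. Removing the subdivergences thus removes the overall divergence too.

It remains to check convergence at $\lambda\to0$. Write $I=e^{-\tau_0}\tilde I$, so that $\xi\tilde I$ is regular in $\xi$ and $\lambda$. Then
$$[I]_+=e^{-\tau_0}[\tilde I]_++(e^{-\tau_0}-1)\tilde I_0+(e^{-\tau_0}-1+\tau_0)\tilde I_{-1}/\xi .$$
By (13) and (15), $[\tilde I]_+=O(\tau^2\xi)$, $\tilde I_0=O(\lambda^2\tau+\tau^2)$ and $\tilde I_{-1}=O(\lambda\tau)$. For small photon momenta it follows that $|[I]_+|\le{\rm const}\cdot\tau^2e^{-\tau/2}\,\xi/(\xi+\lambda)$. Hence
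$$R=\int_0^1dx\int_0^1d\lambda\,\frac1\xi\int_0^\infty\frac{d\tau}{\tau^2}\,[I]_+ \tag{16}$$
converges absolutely in four dimensions. It is continued to other kinematics, including the physical region, by $\mathcal F\to\mathcal F-i0$.

All the $\tau$ integrals are elementary. For $f=f_1\tau+O(\tau^2)$ define
$$[\![f]\!]_n=\int_0^\infty\frac{d\tau}{\tau^2}(\ln\tau+\gamma_E)^n\big(f-f_1\tau e^{-\tau}\big).$$
In (8) and (13) this amounts to the substitutions
$$(\tau^2,\ \tau,\ 1)\,e^{-\tau\mathcal F}\ \to\
\begin{cases}\big(1/\mathcal F,\ \ -\ln\mathcal F,\ \ \mathcal F\ln\mathcal F-\mathcal F\big),&n=0,\\[2pt]
\big(-\ln\mathcal F/\mathcal F,\ \ \frac12\ln^2\mathcal F,\ \ -\mathcal F(\frac12\ln^2\mathcal F-\ln\mathcal F+1)\big),&n=1.\end{cases} \tag{17}$$
Thus $R$ is a fourfold integral, over $x,\lambda,v_1,v_2$, of rational functions and logarithms.

### Renormalization and result

We integrate the terms (14) exactly over $x$ and $\lambda$. With Euler's beta function $\mathrm B$,
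$$\int dx\,\xi^{-1+\varepsilon}=\mathrm B(\varepsilon,\varepsilon)=\frac2\varepsilon+O(\varepsilon),\qquad \int dx\,\xi^{-2+\varepsilon}=\frac{2(1-2\varepsilon)}{1-\varepsilon}\,\mathrm B(\varepsilon,\varepsilon).$$
A partial integration replaces $d\hat g/d\tau$ by $(2-2\varepsilon)\hat g/\tau$. Up to terms that vanish at $\varepsilon=0$,
$$N^2F^4V_{\rm sun}=R+(4\pi)^{2\varepsilon}\,\mathrm B(\varepsilon,\varepsilon)\int\frac{d\tau}{\tau^{2-2\varepsilon}}\Big[(P_0+\varepsilon P_1)\hat g+\frac{\hat H}{4(3-\varepsilon)}+\rho\,(s-2)\frac{\hat g}\tau\Big], \tag{18}$$
$$P_0=\frac{5-2s}3,\qquad P_1=\frac{8\delta}9-1-\frac{\delta^2}{24},\qquad \rho=\frac{2(1-2\varepsilon)}{(1-\varepsilon)(2-\varepsilon)}-\frac{3-2\varepsilon}{3-\varepsilon}=-\frac\varepsilon6-\frac{41\varepsilon^2}{36}+\dots$$

Since $NG_0=-(4\pi)^\varepsilon(1/\varepsilon+1-\gamma_E)+O(\varepsilon)$, the poles multiplying $\hat g$ and $\hat H$ cancel those of (10). They cancel at each $\tau$ and for all $q_1^2$ and $q_2^2$.

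Divergent terms remain only from the pieces $f_1\tau e^{-\tau}$ of $\hat H$ and $\hat g/\tau$, and from $J(0)$ in the $\bar l_\Delta$ term. Put $l=\ln(M_\pi^2/\mu^2)$ and $L=l+1$, and note that $\mathrm B(\varepsilon,\varepsilon)\Gamma(2\varepsilon)=\Gamma(\varepsilon)^2$. In the scheme of [12] these terms are
$$\Big[\frac{K^2}{4(3-\varepsilon)}+\frac K6\Big(\bar l_2+l-\frac1\varepsilon\Big)\Big]H_1+\frac\rho3K^2(s-2)T_1+\frac23\bar l_\Delta K(s-1)T_1,\qquad K=\frac{e^{-\varepsilon L+\pi^2\varepsilon^2/12+\dots}}\varepsilon .$$
They have the form (5), so the three counterterms remove the poles.

Substituting $F^{-2}=F_\pi^{-2}(1+2\bar l_4/NF_\pi^2)$, we obtain the complete amplitude through $O(p^6)$:

$$\boxed{\begin{aligned}
V={}&\frac{s-1}{NF_\pi^2}F_V(q_1^2)F_V(q_2^2)[\![\hat g]\!]_0+\frac1{N^2F_\pi^4}\Big\{c(s)[\![\hat g]\!]_0+\tfrac23(5-2s)[\![\hat g]\!]_1-\tfrac13(s-2)[\![\hat g/\tau]\!]_0\\
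&+\tfrac16\big(\bar l_2-\tfrac23\big)[\![\hat H]\!]_0+\tfrac16[\![\hat H]\!]_1+\tfrac23\bar l_\Delta(s-1)j(s)T_1+R+(\tilde a_1+\tilde a_2s)T_1+\tilde b\,T_b\Big\}.
\end{aligned}} \tag{19}$$

Here
$$c(s)=\tfrac12(s^2-1)\big(j(s)-1\big)+\tfrac13\bar l_1(s-2)^2+\tfrac16\bar l_2s^2-\tfrac12\bar l_3+2(s-1)\bar l_4+\tfrac1{36}(4-s)(4+3s),$$
and
$$\tilde a_1=a_1^r-\tfrac83k_1-2k_2+\tfrac23\bar l_\Delta L,\qquad \tilde a_2=a_2^r+\tfrac23k_1+k_2-\tfrac23\bar l_\Delta L,\qquad \tilde b=b^r+\tfrac13k_1,$$
$$k_1=-\frac{L^2}{12}+\frac L9-\frac{\bar l_2L}6+\frac1{108},\qquad k_2=\frac L9-\frac{41}{108}. \tag{20}$$

## 5. Amplitudes at small photon momenta

At each order in the photon momenta the integrand of (6) is piecewise polynomial in $v_1,v_2$. Define
$$S_n=\tau_+^n+\tau_-^n,\qquad y_i=y\cdot q_i,\qquad \Theta=\Theta(y,y),\qquad \Omega=y_1^2+y_2^2+\tfrac23y_1y_2,$$
$$\Lambda=(3y_1+y_2)\Theta(q_1,y)+(y_1+3y_2)\Theta(y,q_2).$$
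Through fourth order,
$$\begin{aligned}
W={}&\frac{S_2}3T_1+\frac\tau6\Theta+S_3\Big[\Big(\frac\Sigma{15}+\frac{4k}{45}\Big)T_1+\frac{T_3}{90}\Big]+S_2\Big[\frac\Omega{120}T_1+\Big(\frac\Sigma{30}+\frac k{45}\Big)\Theta-\frac\Lambda{180}\Big]\\
&+\frac{\tau\Omega}{240}\Theta+\frac{(\tau_+-\tau_-)^2}{36}T_6(y).
\end{aligned} \tag{21}$$
The required Laplacians are
$$\partial_y^2\Theta=4T_1,\quad \partial_y^2\Omega=2\Sigma+\tfrac43k,\quad \partial_y^2\Lambda=6\Sigma T_1+4T_3,\quad \partial_y^2T_6=2T_3,$$
$$\partial_y^2(\Omega\Theta)=(2\Sigma+\tfrac43k)\Theta+8\Omega T_1+\tfrac43\Lambda .$$
With them one verifies that (21) obeys the heat equation in (7), which checks its off-shell terms.

From now on $T_6=T_6(\Delta)$. We omit the terms $\nu^2T_1$ and $\nu^2T_2$, which are already present for real photons and are not needed below. The one-loop kernels are
$$e^\tau\hat g=\tfrac13\tau^2T_1+\tau^3g_3,\qquad g_3=\tfrac1{45}(2s+\Sigma)T_1+\tfrac1{90}T_3,$$
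$$e^\tau\hat H=\tau H_1+\tau^2\Big\{\tfrac1{45}\big[(s+2\Sigma)T_2-\nu(T_4-T_5)+10T_6\big]-8g_3\Big\}.$$

For the sunset put $\sigma=\bar\lambda^2/\lambda$ and $n=1-2\lambda$. Equation (12) gives
$$\begin{aligned}
e^{\tau(1+\xi\sigma)}I={}&\tfrac13(\mathcal D_0+s\mathcal D_0')(S_2+2w\tau)T_1+\tfrac1{24}(\mathcal D_2+s\mathcal D_2')\tau T_2-\tfrac16\lambda^2\tau\big[(s+\Sigma)T_1+2T_3\big]\\
&+\mathcal D_0\Big[\Big(\frac{S_3}{45}+\frac{wS_2}{15}+\frac{w^2\tau}{20}\Big)\Sigma+\Big(\frac{2S_3}{45}+\frac{wS_2}{20}+\frac{w^2\tau}{60}\Big)s\Big]T_1\\
&+\mathcal D_0\,\frac{S_3+8wS_2-5w\tau^2+w^2\tau}{90}\,T_3\\
&+\mathcal D_2\Big[\frac{4S_2+w\tau}{1440}(s+2\Sigma)T_2+\frac{w\tau-S_2}{360}\,\nu(T_4-T_5)+\frac{\tau^2(1-4\xi)}{36}T_6\Big],
\end{aligned} \tag{22}$$
where
$$\mathcal D_0=n^2-\frac{2\lambda\bar\lambda}w,\qquad \mathcal D_0'=\frac{\lambda\bar\lambda}w+\frac{\lambda(3-5\lambda)}2-\frac{n^2w}4,$$
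$$\mathcal D_2=2\lambda^2-2\lambda(3-5\lambda)w+n^2w^2,\qquad \mathcal D_2'=\frac{\lambda(2-7\lambda)}2w+\frac{\lambda(5-9\lambda)}2w^2-\frac{n^2w^3}4 .$$

Let $\mathcal R[X]$ denote (16) with $I=Xe^{-\tau(1+\xi\sigma)}$. Then $\mathcal R[\tau^m\xi^jp(\lambda)]=\int_0^1d\lambda\,p\,\varphi_{m,j}$, where $\varphi_{m+1,j+1}=-\partial_\sigma\varphi_{m,j}$ and
$$\varphi_{2,j}=(-\sigma)^{1-j}f\quad(j\le1),\qquad f=\int_0^1\frac{dx}{1+\xi\sigma}=-\frac{2\lambda\ln\lambda}{1-\lambda^2},$$
$$\varphi_{1,0}=-\ln^2\lambda,\qquad \varphi_{1,-1}=4-2\lambda+2\lambda\ln\lambda-2\ln^2\lambda-\frac{2(1+\ln\lambda)}\lambda .$$

Apart from elementary integrals, only the moments $m^{(j)}_r=\int_0^1d\lambda\,\lambda^r(-\partial_\sigma)^jf$ with $j\le2$ occur. Expanding $f$ in powers of $\lambda$ gives the first relation below. The other two follow by partial integration from $-(1-\lambda^2)\partial_\sigma=\lambda^2\partial_\lambda$:
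$$m^{(0)}_{r+2}=m^{(0)}_r-\frac2{(r+2)^2},\qquad m^{(1)}_{r+2}=m^{(1)}_r-1+(r+2)m^{(0)}_{r+1},\qquad m^{(2)}_{r+2}=m^{(2)}_r-\frac16+(r+2)m^{(1)}_{r+1}. \tag{23}$$
The substitution $\lambda=e^{-\theta}$, for which $f=\theta/\sinh\theta$, gives the starting values
$$\big(m^{(j)}_{-1},m^{(j)}_0\big)=\Big(\frac{\pi^2}4,\frac{\pi^2}{12}\Big),\quad\Big(\frac14,\frac{\pi^2}{16}-\frac12\Big),\quad\Big(\frac{\pi^2}{128},\frac1{24}\Big)\qquad\text{for } j=0,1,2 .$$
The integrals needed in (22) are then as follows.

| $X$ | $\mathcal R[X]$ | $X$ | $\mathcal R[X]$ |
|---|---|---|---|
| $\mathcal D_0(S_2+2w\tau)$ | $\frac{1219}{27}-\frac{29}6\pi^2$ | $\mathcal D_2\tau$ | $-\frac{3455}{54}+\frac{155}{24}\pi^2$ |
| $\mathcal D_0'(S_2+2w\tau)$ | $\frac{8513}{216}-\frac{125}{32}\pi^2$ | $\mathcal D_2'\tau$ | $-\frac{4489}{72}+\frac{807}{128}\pi^2$ |
| $\mathcal D_0S_3$ | $-\frac{125}6+\frac{13}8\pi^2$ | $\mathcal D_2\tau^2$ | $\frac{2776}9-\frac{1501}{48}\pi^2$ |
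| $\mathcal D_0wS_2$ | $-\frac{1057}{18}+\frac{145}{24}\pi^2$ | $\mathcal D_2\tau^2\xi$ | $\frac{319}4-\frac{513}{64}\pi^2$ |
| $\mathcal D_0w^2\tau$ | $-\frac{1505}{18}+\frac{203}{24}\pi^2$ | $\mathcal D_2\tau^2\xi\lambda$ | $-\frac{3433}{12}+\frac{5575}{192}\pi^2$ |
| $\mathcal D_0w\tau^2$ | $-\frac{974}9+11\pi^2$ | $\lambda^2\tau$ | $-\frac2{27}$ |

Write the $O(p^6)$ part of (19), including the form-factor corrections, as
$$N^2F_\pi^4V^{(6)}=(A_0+A_ss+A_q\Sigma)T_1+(B_0+B_ss+B_q\Sigma)T_2+C_0T_3+D_0\,\nu(T_4-T_5)+E_0T_6+\dots$$
The coefficients that survive for real photons are
$$\begin{aligned}
A_0&=\tilde a_1+\frac{8\bar l_1-3\bar l_3-12\bar l_4}{18}+\frac{2489}{162}-\frac{29\pi^2}{18},\qquad B_0=\tilde b-\frac{3455}{1296}+\frac{155\pi^2}{576},\\
A_s&=\tilde a_2-\frac{52\bar l_1+8\bar l_2+3\bar l_3-78\bar l_4+15\bar l_\Delta}{135}+\frac{26567}{3240}-\frac{1133\pi^2}{1440},\\
B_s&=\frac{\bar l_2}{270}-\frac{5009}{2592}+\frac{13453\pi^2}{69120}.
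\end{aligned} \tag{24}$$
With $\bar l_c=8\bar l_1-8\bar l_2-3\bar l_3-12\bar l_4$, the five new coefficients are
$$\boxed{\begin{aligned}
A_q&=-2\tilde b+\frac{\bar l_c-15\bar l_6}{270}-\frac{27089}{3240}+\frac{1241\pi^2}{1440},& B_q&=\frac{\bar l_2}{135}+\frac{3449}{2592}-\frac{9409\pi^2}{69120},\\
C_0&=-4\tilde b+\frac{\bar l_c}{540}-\frac{451}{1620}+\frac{41\pi^2}{1080},& D_0&=-\frac{\bar l_2}{270}+\frac{49}{81}-\frac{349\pi^2}{5760},\\
E_0&=\frac{\bar l_2}{27}-\frac{103}{324}+\frac{19\pi^2}{864}.
\end{aligned}} \tag{25}$$

The coefficients (24) can be compared with paper [4], where the two-loop integrals were evaluated by a different, dispersive method. Its polarizability coefficients are defined so that
$$d_{1+}=8B_0,\qquad d_{1-}=A_0+8B_0,\qquad d_{2+}=96B_s,\qquad d_{2-}=12(A_s+8B_s-2B_0).$$
The first three agree exactly with its equations (7.3) and (7.5). The agreement includes all logarithms and the constants $\Delta_+=13643-1395\pi^2$ and $\Delta_-=-3559+351\pi^2$.

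The expression for $d_{2-}$ in the arXiv version of [4] coincides, term by term, with $12(A_s+6B_s-2B_0)$. It therefore differs from ours by $d_{2+}/4$. Expanding the amplitude given in section 5 of [4] yields the term $-16\bar l_2/45$, as here, instead of the printed $-20\bar l_2/45$. The difference thus appears to be a slip in forming the combination. It changes $\alpha_2-\beta_2$ by only $0.01\times10^{-4}\,{\rm fm}^5$.

Every entry of the table enters these comparisons, except $\mathcal D_0w\tau^2$, which is tested as part of $\mathcal D_0wS_2$. In addition, the $\bar l_2$ terms of $B_s$ and $B_q$ agree with the one-loop amplitude $B$ of [8] for $l_2=4L_2$.

## 6. Numerical estimates and conclusion

Let the first photon be real and soft, so that $s=q_2^2=q^2$ and $\nu=0$. In the Breit frame of the pion, $T_1$ contracts to ${\bf E}_1\!\cdot{\bf E}_2-{\bf B}_1\!\cdot{\bf B}_2$ and $T_2$ to $4\delta\,{\bf E}_1\!\cdot{\bf E}_2$. The $D$ term is of second order in $q_1$.

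Following [6], we define the generalized polarizabilities by writing the amplitude in this frame as $8\pi M_\pi(\alpha_L{\bf E}_1\!\cdot{\bf E}_2+\beta\,{\bf B}_1\!\cdot{\bf B}_2)$. Restoring $M_\pi$,
$$\beta(q^2)=-\frac{\alpha A}{2M_\pi},\qquad \alpha_L(q^2)=\frac\alpha{2M_\pi}\big[A+4(4M_\pi^2-q^2)B\big].$$
Put $\mathcal C=\alpha/(2NF_\pi^2M_\pi^3)$ and $x_\pi=M_\pi^2/(NF_\pi^2)$. The slopes at $q^2=0$ are
$$\beta'=-\mathcal C\Big[\frac4{15}+x_\pi(A_s+A_q)\Big],\qquad \alpha_L'=\mathcal C\Big[\frac4{15}+x_\pi(A_s+A_q+16B_s+16B_q-4B_0)\Big]. \tag{26}$$

The real-photon polarizabilities are
$$\alpha_1+\beta_1=16\,\mathcal CM_\pi^2x_\pi B_0,\qquad \alpha_2-\beta_2=2\mathcal C\Big(\frac{52}{15}+x_\pi d_{2-}\Big).$$
Using them to eliminate the $O(p^6)$ couplings from (26), we find two relations valid through $O(p^6)$:
$$\begin{aligned}
\beta'+\frac{\alpha_2-\beta_2}{24}&=\mathcal C\Big[\frac1{45}+x_\pi\Big(\frac{15\bar l_6+8\bar l_2-\bar l_c}{270}-\frac{2863}{1620}+\frac{1357\pi^2}{8640}\Big)\Big],\\
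\alpha_L'+\beta'+\frac{\alpha_1+\beta_1}{4M_\pi^2}&=\mathcal C\,x_\pi\Big(\frac{8\bar l_2}{45}-\frac{260}{27}+\frac{337\pi^2}{360}\Big).
\end{aligned} \tag{27}$$

For the estimates we substitute the inputs of [4] into the closed forms:

- $M_\pi=135$ MeV and $F_\pi=92.4$ MeV;
- $\bar l_{1,2,3,4}=-0.4,\ 4.3,\ 2.9,\ 4.4$ and $\bar l_\Delta=3.0$;
- $a_2^r-2b^r=7\pm3$ and $b^r=3\pm1$ at $\mu=770$ MeV.

We take $\bar l_6=16.5$ from [3]. This gives
$$A_q=-7.8,\qquad B_q=0.019,\qquad C_0=-13.4,\qquad D_0=-0.009,\qquad E_0=0.058 .$$
The integral $R$ supplies only $-0.04$ of $A_q$. It contributes $-0.008$ to $B_q$ and $+0.004$ to $D_0$, so it cannot be neglected in these two coefficients.

The slopes, in units of $10^{-4}\,{\rm fm}^5$, are:

| | $O(p^4)$ | through $O(p^6)$ |
|---|---|---|
| $\alpha_L'$ | $0.88$ | $0.87\pm0.22$ |
| $\beta'$ | $-0.88$ | $-1.44\pm0.13$ |

The errors reflect the $O(p^6)$ couplings only and do not include higher orders. The one-loop degeneracy $\alpha_L=-\beta$ [5] is strongly broken: the magnetic slope grows by about 60%, while the electric one hardly changes.

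In summary, equation (19) gives all five amplitudes of $\gamma^*\gamma^*\to\pi^0\pi^0$ at $O(p^6)$, and equation (2) carries them over to Coulomb photoproduction. Once the real-photon amplitude and the $\bar l_i$ are fixed, the dependence on both virtualities is predicted without further parameters. We have not evaluated $R$ numerically in the physical region, nor recomputed the nuclear cross sections of [8].
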